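\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{tikz}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}

\newcommand\Con{\textup{Con}}
\newcommand\Princ{\textup{Princ}}
\newcommand\Aut{\textup{Aut}}
\newcommand\con{\textup{con}}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\filter[1]{\mathord\uparrow #1}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\set[1]{\{#1\}}
\newcommand\sdiff{\mathbin{\triangle}}

\begin{document}
\title[Full principal congruence representability]
{A short proof of Cz\'edli's characterization of fully principal congruence representable distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

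\begin{abstract}
A finite distributive lattice $D$ is \emph{fully principal congruence representable} if each of its subsets that contains $0$, $1$, and the join-irreducible elements corresponds to the set of principal congruences of a finite lattice $L$ under an isomorphism between $D$ and the congruence lattice of $L$. G.~Cz\'edli proved that this happens exactly when $D$ is planar and has at most one join-reducible coatom, and that the automorphism group of $L$ can then be prescribed, too. We give a short, direct proof. The lattice $L$ is obtained from a graph by a single formula, whether or not the top of $D$ is join-irreducible, and another formula gives all its congruences. As a by-product, $L$ is of length at most six.
\end{abstract}

\subjclass{06B10}
\keywords{Distributive lattice, principal lattice congruence, congruence lattice, simultaneous representation, automorphism group, graph.}
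\maketitle

\section{Introduction and our goal}\label{sectintro}
Lattices, graphs, and groups are finite throughout the paper. For a lattice $D$, we write $J(D)$ for the ordered set of its nonzero join-irreducible elements, and $J^+(D)$ for $J(D)\cup\set{0,1}$. The ideal and the filter generated by $d\in D$ are $\ideal d$ and $\filter d$. The congruence lattice, the set of principal congruences, and the automorphism group of a lattice $L$ are denoted by $\Con(L)$, $\Princ(L)$, and $\Aut(L)$, while $\con(a,b)$ is the least congruence collapsing $a$ and $b$. We always have $J^+(\Con(L))\subseteq\Princ(L)$, and this leads to the following notions; see Gr\"atzer and Lakser~\cite{GLprelim} and Cz\'edli~\cite{CzMain}.

\begin{definition}
Let $D$ be a distributive lattice. Its \emph{candidate subsets} are the sets $Q$ with $J^+(D)\subseteq Q\subseteq D$. A lattice $L$ \emph{represents} $Q\subseteq D$ if some isomorphism $\Con(L)\to D$ maps $\Princ(L)$ onto $Q$. If every candidate subset is represented by a lattice, then $D$ is \emph{fully principal congruence representable}.
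\end{definition}

Our goal is a simple proof of the main theorem of \cite{CzMain}, which reads as follows.

\begin{theorem}[Cz\'edli~\cite{CzMain}]\label{thmmain}
For a finite distributive lattice $D$, the conditions below are equivalent.
\begin{enumeratei}
\item\label{maina} $D$ is fully principal congruence representable.
\item\label{mainb} For every candidate subset $Q$ of $D$ and every finite group $G$, where $G$ is trivial if $|D|=1$, there is a finite lattice $L$ that represents $Q\subseteq D$ and satisfies $\Aut(L)\cong G$.
\item\label{mainc} $D$ is planar, and at most one of its coatoms is join-reducible.
\end{enumeratei}
\end{theorem}

Our proof shows in addition that $L$ in \eqref{mainb} can be chosen of length at most six.

The hard implication is \eqref{mainc} $\Rightarrow$ \eqref{mainb}. Its proof in \cite{CzMain} encodes $Q$ by a labeled chain, as in Cz\'edli~\cite{CzChain}, and passes from the chain to a lattice by a strengthened form of a theorem of Gr\"atzer~\cite{Gunit}, which needs $1\in J(D)$. A second construction handles $1\notin J(D)$. The congruences are controlled by quasi-colorings and prime-projectivities. The automorphisms are controlled by inserting rigid simple lattices and by the independence theorem of Baranski\u\i{} and Urquhart. We use none of these tools. In particular, the theorems of \cite{CzMain} and \cite{Gunit} on general chain-representable subsets are neither needed nor reproved here.

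Several ingredients of our argument do come from earlier work. The lattice formed by the vertices and edges of a graph goes back to Frucht~\cite{FruchtLat}. Assigning a prime interval $[a_x,b_x]$ to each join-irreducible $x$, and using a diamond to make a congruence large, are ideas of Gr\"atzer~\cite{Gorder}. Cz\'edli~\cite{CzChain} selects the same element $p$ as we do in Section~\ref{sectconstr}, and he also treats the members of $Q$ as joins of two join-irreducibles. Section~\ref{sectnec} only condenses arguments from \cite{CzChain} and Gr\"atzer and Lakser~\cite{GLprelim,GLmin}. What is new is the lattice \eqref{eqL}, in which one rule yields both the required comparabilities and the required principal joins, together with the direct computation of its congruences.

We rely on four classical facts. For the first two see Gr\"atzer~\cite{LTF}, for the third see Cz\'edli and Gr\"atzer~\cite{CzG}, and the last is due to Frucht~\cite{Frucht}.
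\begin{enumerate}[\upshape(F1)]
\item If $D$ is distributive, then $d\mapsto J(D)\cap\ideal d$ is an isomorphism from $D$ onto the lattice of down-sets of $J(D)$. In particular, if $x\in J(D)$ is below a join, then it is below one of the joinands.
\item $\Con(L)$ is distributive, and $\con(a,b)\in J(\Con(L))$ whenever $a\prec b$ in $L$.
\item A distributive lattice $D$ is planar iff $J(D)$ has no three-element antichain.
\item Every group is isomorphic to the automorphism group of a nonempty graph (undirected, without loops or multiple edges).
\end{enumerate}

\subsection*{Outline}
Section~\ref{sectnec} proves \eqref{maina} $\Rightarrow$ \eqref{mainc}. Section~\ref{sectconstr} defines $L$ from a graph, and Section~\ref{sectcon} shows that $L$ represents $Q\subseteq D$. In Section~\ref{sectaut}, we choose the graph so that $\Aut(L)\cong G$, and we finish the proof.

\section{The necessity of condition \textup{(\ref{mainc})}}\label{sectnec}

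\begin{lemma}\label{lemmagrow}
Let $u\leq a\leq b\leq w$ in a lattice $L$, and assume that $\alpha:=\con(a,b)$ differs from $\con(u,w)$. Then there is a $\gamma\in J(\Con(L))$ such that $\gamma\leq\con(u,w)$, $\gamma\nleq\alpha$, and $\alpha\vee\gamma$ is principal.
\end{lemma}

\begin{proof}
Enlarge $[a,b]$ to $[u,w]$ in steps, each of which replaces the top of the interval by an upper cover or its bottom by a lower cover. By (F2), each step joins a member of $J(\Con(L))$ to the congruence generated by the interval. The first step that changes this congruence provides $\gamma$.
\end{proof}

\begin{proof}[First part of the proof of Theorem~\ref{thmmain}]
Assume \eqref{maina}. Whenever $L$ represents $Q\subseteq D$, we identify $\Con(L)$ with $D$ and $\Princ(L)$ with $Q$.

Suppose that $\set{x,y,z}$ is a three-element antichain in $J(D)$. Put $d=x\vee y\vee z$, and let $L$ represent $Q=J^+(D)\cup\set d$. Then $d=\con(u,w)$ for some $u<w$. Applying (F1) to a maximal chain of $[u,w]$, we find $a\prec b$ in $[u,w]$ with $x\leq\con(a,b)\leq d$. Being join-irreducible, $\con(a,b)$ is below one of $x$, $y$, and $z$, so it equals $x$. Lemma~\ref{lemmagrow} gives an $r\in J(D)$ with $r\leq d$, $r\nleq x$, and $x\vee r\in Q$. By (F1) and symmetry, we can assume that $r\leq y$. Then $x$ and $r$ are incomparable, so $x\vee r$ is a join-reducible member of $Q$, that is, it is $d$ or $1$. Hence $z\leq x\vee y$, contradicting (F1). Thus $D$ is planar by (F3).

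Next, assume that $D$ has more than one coatom. By (F1), the coatoms are the elements $\bigvee(J(D)\setminus\set m)$ with $m$ maximal in $J(D)$. So $J(D)$ has exactly two maximal elements, $m_1$ and $m_2$. With $e=\bigvee(J(D)\setminus\set{m_1,m_2})$, the two coatoms are $e\vee m_1$ and $e\vee m_2$. Let $L$ represent $Q=J^+(D)\cup\set e$. Lemma~\ref{lemmagrow}, with $\alpha=e$ and $[u,w]=L$, gives an $r\in J(D)$ such that $r\nleq e$ and $e\vee r\in Q$. Here $r\in\set{m_1,m_2}$, so $e\vee r$ is a coatom. It lies in $Q\setminus\set{0,e,1}\subseteq J(D)$, and \eqref{mainc} follows.
\end{proof}

\section{From a graph to a lattice}\label{sectconstr}
From now on, $D$ satisfies \eqref{mainc}, $|D|>1$, and $Q$ is a candidate subset of $D$. If $1\in J(D)$, let $p=1$. Otherwise $D$ has at least two coatoms, and we let $p$ be a join-irreducible one. In both cases,
\begin{equation}\label{eqp}
\parbox{9cm}{$p$ is maximal in $J(D)$, $\filter p=\set{p,1}\subseteq Q$, and at most one element of $J(D)$ is not below $p$.}
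\end{equation}
For the last assertion, observe that if $x,y\in J(D)\setminus\ideal p$, then $x\leq 1=p\vee y$ gives $x\leq y$, and $y\leq x$ follows similarly.

Let $P=J(D)\setminus\set p$. Take any graph $\Gamma$, with vertex set $V$, such that
\begin{enumerate}[\upshape(G1)]
\item $V\cap D=P$, and distinct $x,y\in P$ are adjacent iff $x\vee y\in Q$;
\item $\Gamma$ has at least three connected components.
\end{enumerate}
For example, $V\setminus P$ can consist of three isolated vertices. Edges are regarded as two-element subsets of $V$. By a \emph{face} we mean $\emptyset$, a one-element subset of $V$, an edge, or $V$ itself. The intersection of two faces is a face. Define
\begin{equation}\label{eqL}
L=\bigl\{\pair{S}{S\cap\ideal d}: S\text{ is a face, }d\in D,\text{ and }d\geq p\text{ if }S=V\bigr\},
\end{equation}
ordered by componentwise inclusion. Note that $A\subseteq S\cap P$ for all $\pair SA\in L$. Since $\ideal d\cap\ideal d'=\ideal(d\wedge d')$, the set $L$ is closed under componentwise intersection. It has a largest element, $\pair VP$, so it is a lattice.

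The join of $\pair SA$ and $\pair TB$ is $\pair WC$, where $W$ is the least face including $S\cup T$ and, for $x\in W\cap P$,
\begin{equation}\label{eqjoin}
x\in C\iff (x\leq y\text{ for some }y\in A\cup B)\ \text{ or }\ (W=V\text{ and }x\leq p).
\end{equation}
Indeed, the least choice of $d$ in \eqref{eqL} that gives an upper bound is $\bigvee(A\cup B)$ if $W\neq V$, and it is $p\vee\bigvee(A\cup B)$ if $W=V$; now apply (F1).

For $v\in V$ and $x\in P$, we name the following elements of $L$:
\[
o=\pair\emptyset\emptyset,\qquad a_v=\pair{\set v}\emptyset,\qquad b_x=\pair{\set x}{\set x},\qquad t=\pair V{V\cap\ideal p}.
\]
The $a_v$ are the atoms of $L$, and $a_v\vee a_{v'}=t$ if $v$ and $v'$ are distinct and nonadjacent. Since $a_v\leq\pair SA$ iff $v\in S$, and $b_x\leq \pair SA$ iff $x\in A$, we have
\begin{equation}\label{eqgen}
\pair SA=\bigvee_{v\in S}a_v\vee\bigvee_{x\in A}b_x\qquad\text{for all }\pair SA\in L.
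\end{equation}
If $S\neq V$, then $|S|+|A|\leq 4$, and at most two elements of $L$ have first component $V$. Hence $L$ is of length at most six.

Figure~\ref{figedge}, which is not needed in the proofs, shows the idea. An edge $\set{x,y}\subseteq P$ of $\Gamma$ forces the congruence $x$ below the congruence $y$ if $x<y$, and it makes $x\vee y$ principal if $x\parallel y$. Any interval along which the face changes generates a congruence in $\filter p$, and this is harmless because $\filter p\subseteq Q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\foreach \s in {0,6.6}{
\begin{scope}[xshift=\s cm]
\draw (0,0)--(-2,2)--(0,4)--(2,2)--cycle;
\draw (-1,1)--(0,2)--(1,1);
\draw[very thick] (-1,1)--node[below left]{$x$}(-2,2);
\draw[very thick] (1,1)--node[below right]{$y$}(2,2);
\draw[very thick] (0,2)--node[below left]{$x$}(-1,3);
\draw[very thick] (-1,3)--node[above left]{$y$}(0,4);
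\foreach \i/\j in {0/0,-1/1,1/1,-2/2,0/2,2/2,-1/3,0/4}
  {\fill (\i,\j) circle (2.6pt);}
\node[below] at (0,-0.05) {$o$};
\node[below left] at (-1,1) {$a_x$};
\node[below right] at (1,1) {$a_y$};
\node[left] at (-2,2) {$b_x$};
\node[right] at (2,2) {$b_y$};
\node[right] at (0.12,2) {$\pair S\emptyset$};
\node[above] at (0,4.05) {$\pair SS$};
\end{scope}}
\begin{scope}[xshift=6.6cm]
\draw[very thick] (0,2)--node[above left]{$y$}(1,3);
\draw[very thick] (1,3)--node[above right]{$x$}(0,4);
\fill (1,3) circle (2.6pt);
\end{scope}
\end{tikzpicture}
\caption{The ideal of $L$ determined by an edge $S=\set{x,y}\subseteq P$, for $x<y$ (left) and $x\parallel y$ (right). Labels give the congruences generated in $L$; the thin prime intervals generate $p$.}
\label{figedge}
\end{figure}

\section{The congruences of $L$}\label{sectcon}
For $d\in D$, let $\Theta(d)$ be the equivalence on $L$ that relates $\pair SA$ and $\pair TB$ iff
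\begin{equation}\label{eqTheta}
A\setminus\ideal d=B\setminus\ideal d\qquad\text{and}\qquad(S=T\text{ or }p\leq d).
\end{equation}

\begin{lemma}\label{lemmacong}
$\Theta(d)$ is a congruence of $L$.
\end{lemma}

\begin{proof}
Meets are componentwise intersections, so $\Theta(d)$ is compatible with them. Assume \eqref{eqTheta}, and let $\pair{S'}{A'}$ and $\pair{T'}{B'}$ be the joins of $\pair SA$ and $\pair TB$, respectively, with some $\pair UC\in L$. Since $S=T$ implies $S'=T'$, by symmetry it suffices to show that every $x\in A'\setminus\ideal d$ belongs to $B'$. We use \eqref{eqjoin}.

First, let $S=T$, so that $x\in S'=T'$. If $S'=V$ and $x\leq p$, then $x\in B'$. Otherwise $x\leq y$ for some $y\in A\cup C$. As $y\nleq d$, we have $y\in B\cup C$, and $x\in B'$ again.

Second, let $S\neq T$. Then $p\leq d$, so $x\nleq p$, and therefore $x\leq y$ for some $y\in A\cup C$. Neither $x$ nor $y$ is below $p$, whence $x=y$ by \eqref{eqp}. Thus $x\in (A\cup C)\setminus\ideal d\subseteq B\cup C\subseteq B'$.
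\end{proof}

\begin{lemma}\label{lemmaall}
Every congruence of $L$ is of the form $\Theta(d)$.
\end{lemma}

\begin{proof}
Let $\equiv$ be a congruence. Let $I\subseteq J(D)$ consist of those $x\in P$ for which $a_x\equiv b_x$, together with $p$ if $o\equiv t$. Writing $\sdiff$ for symmetric difference, we claim that
\begin{equation}\label{eqkey}
\parbox{8cm}{if $\pair SA\equiv\pair TB$, then $A\sdiff B\subseteq I$ and, unless $S=T$, we also have $p\in I$.}
\end{equation}
If, say, $x\in B\setminus A$, then meeting with $b_x$ and then joining with $a_x$ gives $a_x\equiv b_x$. If, say, $v\in T\setminus S$, then meeting with $a_v$ gives $o\equiv a_v$. By (G2), there are vertices $v'$ and $v''$ such that $v$, $v'$, and $v''$ lie in three different components. Then $a_{v'}\equiv a_v\vee a_{v'}=t$ and, similarly, $a_{v''}\equiv t$. So $o=a_{v'}\wedge a_{v''}\equiv t$, proving \eqref{eqkey}.

Next, we show that $I$ is a down-set of $J(D)$. Let $x<y$ with $x\in J(D)$ and $y\in I$. Then $x\in P$ by the maximality of $p$. If $y=p$, then \eqref{eqkey} applied to $o\equiv t$ gives $x\in I$. If $y\in P$, then $S=\set{x,y}$ is an edge, since $x\vee y=y\in Q$. Now
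\[
\pair S\emptyset=a_x\vee a_y\equiv a_x\vee b_y=\pair SS,
\]
and \eqref{eqkey} gives $x\in I$ again.

By (F1), $I=J(D)\cap\ideal d$ for some $d\in D$, and \eqref{eqkey} says that $\equiv$ is included in $\Theta(d)$. Conversely, replacing $b_x$ by $a_x$ in \eqref{eqgen} for all $x\in A\cap I$, we obtain
\[
\pair SA\equiv\bigvee_{v\in S}a_v\vee\bigvee_{x\in A\setminus\ideal d}b_x .
\]
So the $\equiv$-block of $\pair SA$ depends only on $S$ and $A\setminus\ideal d$. If $p\leq d$, then $o\equiv t$ and $o\leq a_v\leq t$ yield $a_v\equiv o$ for all $v$, and the block depends only on $A\setminus\ideal d$. Hence $\Theta(d)$ is included in $\equiv$.
\end{proof}

\begin{lemma}\label{lemmarep}
The map $\Theta\colon D\to\Con(L)$ is an isomorphism, and it maps $Q$ onto $\Princ(L)$. Thus $L$ represents $Q\subseteq D$.
\end{lemma}

\begin{proof}
For $f=\pair SA$ and $g=\pair TB$ in $L$, define $\delta(f,g)\in D$ by
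\[
\delta(f,g)=\begin{cases}
\bigvee(A\sdiff B),&\text{if }S=T,\\
p\vee\bigvee(A\sdiff B),&\text{if }S\neq T.
\end{cases}
\]
Then $\pair fg\in\Theta(d)$ iff $\delta(f,g)\leq d$. Every element of $J(D)$ is a value of $\delta$, because $\delta(a_x,b_x)=x$ for $x\in P$ and $\delta(o,t)=p$. Hence $\Theta(d)\subseteq\Theta(d')$ iff $d\leq d'$, and $\Theta$ is an isomorphism by Lemmas~\ref{lemmacong} and~\ref{lemmaall}. It follows that $\con(f,g)=\Theta(\delta(f,g))$, so it remains to show that the range of $\delta$ is $Q$.

If $S\neq T$, then $\delta(f,g)\in\filter p\subseteq Q$. If $S=T=V$, then $A\sdiff B\subseteq P\setminus\ideal p$ has at most one element by \eqref{eqp}. If $S=T\neq V$, then $A\sdiff B$ has at most one element or it is an edge included in $P$. So $\delta(f,g)\in Q$ in all cases, by $J^+(D)\subseteq Q$ and (G1).

Conversely, the range of $\delta$ contains $J(D)$, $0=\delta(o,o)$, and $1=\delta(o,\pair VP)$. Let $d$ be any other element of $Q$. It is the join of the maximal elements of $J(D)\cap\ideal d$, and by (F3) there are exactly two of these, $x$ and $y$. Since $d\notin\set{p,1}=\filter p$, both belong to $P$. By (G1), $S=\set{x,y}$ is an edge, and $d=\delta(\pair S\emptyset,\pair SS)$.
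\end{proof}

\section{Prescribing $\Aut(L)$}\label{sectaut}
Given a group $G$, we now specify $\Gamma$. By (F4), take a nonempty graph $F$ with $\Aut(F)\cong G$. For $n\geq 3$, let $Y_n$ be the tree formed by three paths, of lengths $1$, $2$, and $n$, that start from a common vertex; it has no nontrivial automorphism. Fix an $n\geq 3$ such that $Y_n$ has more vertices than $F$.

Start from the graph on $P=\set{x_1,\dots,x_m}$ dictated by (G1); here $m=0$ is allowed. Attach to each $x_i$ a pendant path with $i$ new vertices. Let $\Gamma$ be the disjoint union of the resulting graph, $F$, $Y_n$, and $Y_{n+1}$, with all new vertices chosen outside $D$. Then (G1) and (G2) hold.

\begin{lemma}\label{lemmaaut}
For this graph $\Gamma$, the lattice \eqref{eqL} satisfies $\Aut(L)\cong G$.
\end{lemma}

\begin{proof}
Let $H=\set{\sigma\in\Aut(\Gamma):\sigma(P)=P}$. Every $\sigma\in H$ permutes the components of $\Gamma-P$. Exactly one of these components contains a neighbor of $x_i$, and it has $i$ vertices. Hence $\sigma$ fixes $x_i$ and every vertex of its pendant path. Among the remaining components, $Y_n$ and $Y_{n+1}$ are singled out by their sizes, so they are fixed pointwise, too. Thus $H$ consists of the automorphisms of $F$, extended identically to $\Gamma$, and $H\cong G$.

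A member $\sigma$ of $H$ permutes the faces and satisfies $\sigma(S)\cap P=S\cap P$ for each face $S$. Therefore $\widehat\sigma\colon\pair SA\mapsto\pair{\sigma(S)}A$ is an automorphism of $L$. The map $\sigma\mapsto\widehat\sigma$ is a group homomorphism, and it is injective since $\widehat\sigma(a_v)=a_{\sigma(v)}$.

To see that it is surjective, let $\psi\in\Aut(L)$. As $\psi$ permutes the atoms, there is a permutation $\sigma$ of $V$ with $\psi(a_v)=a_{\sigma(v)}$. The first component of an element records the atoms below it. So $\psi$ maps the elements with first component $S$ bijectively onto those with first component $\sigma(S)$. In particular, $\sigma$ permutes the two-element faces, that is, $\sigma\in\Aut(\Gamma)$. Two elements of $L$ have first component $\set v$ if $v\in P$, but only one if $v\notin P$. Hence $\sigma\in H$. For $x\in P$, it follows that $\sigma(x)=x$ and $\psi(b_x)=b_x$. Thus $\psi$ and $\widehat\sigma$ agree on all $a_v$ and $b_x$, and $\psi=\widehat\sigma$ by \eqref{eqgen}.
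\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thmmain}]
Section~\ref{sectnec} proves \eqref{maina} $\Rightarrow$ \eqref{mainc}, and the trivial group shows that \eqref{mainb} $\Rightarrow$ \eqref{maina}. Finally, assume \eqref{mainc}. If $|D|=1$, then the one-element lattice witnesses \eqref{mainb}. If $|D|>1$, then \eqref{mainb} follows from Lemmas~\ref{lemmarep} and~\ref{lemmaaut}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CzMain}
Cz\'edli, G.: Characterizing fully principal congruence representable distributive lattices. Algebra Universalis \textbf{79} (2018), doi:10.1007/s00012-018-0498-8; arXiv:1706.03401

\bibitem{CzChain}
Cz\'edli, G.: On the set of principal congruences in a distributive congruence lattice of an algebra. arXiv:1705.10833

\bibitem{CzG}
Cz\'edli, G., Gr\"atzer, G.: Planar semimodular lattices: structure and diagrams. In: Gr\"atzer, G., Wehrung, F. (eds.) Lattice Theory: Special Topics and Applications, vol.~1, Chapter~3. Birkh\"auser (2014)

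\bibitem{Frucht}
Frucht, R.: Herstellung von Graphen mit vorgegebener abstrakter Gruppe. Compositio Math. \textbf{6}, 239--250 (1939)

\bibitem{FruchtLat}
Frucht, R.: Lattices with a given abstract group of automorphisms. Canad. J. Math. \textbf{2}, 417--419 (1950)

\bibitem{LTF}
Gr\"atzer, G.: Lattice Theory: Foundation. Birkh\"auser, Basel (2011)

\bibitem{Gorder}
Gr\"atzer, G.: The order of principal congruences of a bounded lattice. Algebra Universalis \textbf{70}, 95--105 (2013); arXiv:1302.4163

\bibitem{Gunit}
Gr\"atzer, G.: Characterizing representability by principal congruences for finite distributive lattices with a join-irreducible unit element. Acta Sci. Math. (Szeged) \textbf{83} (2017); arXiv:2104.14048

\bibitem{GLprelim}
Gr\"atzer, G., Lakser, H.: Some preliminary results on the set of principal congruences of a finite lattice. arXiv:1705.05319

\bibitem{GLmin}
Gr\"atzer, G., Lakser, H.: Minimal representations of a finite distributive lattice by principal congruences of a lattice. arXiv:2104.14693

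\end{thebibliography}
\end{document}
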